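\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{defi}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\Hom}{Hom}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qpur}{\mathbb{Q}_p^{\rm ur}}
\newcommand{\Proj}{\mathbb{P}^1}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1 :} \textsl{#2}\par\noindent}

\begin{document}
\title{Lifting Artin-Schreier covers with prescribed monodromy over a given field}
\author{Claude}
\date{Autonomous unpublished manuscript}
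\maketitle

\begin{abstract}
Let $K$ be any complete discretely valued field of characteristic $0$ with algebraically closed residue field $k$ of characteristic $p>0$, containing the $p$-th roots of unity. We show that every $p$-cyclic cover of $\Proj_k$ of genus at least $2$ lifts to a $p$-cyclic cover of $\Proj_K$ with maximal wild monodromy, and we find all the monodromy groups of its lifts. For covers with one branch point, we determine exactly when the lift can be taken equidistant, and exactly when its ramification filtration can be made equal to the geometric one. For $w^p-w=tR(t)$ with $R$ additive, we give explicit lifts and compute their filtrations and conductors for all $p$.
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $K$ is a complete discretely valued field of characteristic $0$ with residue field $k$ and normalized valuation $v_K$. We assume that $K$ contains a primitive $p$-th root of unity $\zeta$, and we put $\lambda=\zeta-1$. Let $X/k$ be a smooth projective curve of genus $g(X)\geq 2$ given by
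\[ w^p-w=F(t), \qquad F\in k(t), \]
where the poles of $F$ have order prime to $p$. Let $Z$ be the group generated by $\sigma : w\mapsto w+1$, and let $A(X)$ be its centralizer in $\Aut_k(X)$.

A \textsl{lift of $X$ over $K$} is a $p$-cyclic cover $C\to\Proj_K$ with potential good reduction, together with an identification of the reduction of $C$ with $X$ under which the group of the cover becomes $Z$. The smallest extension $M/K$ over which $C$ has good reduction is the \textsl{monodromy extension}. The Galois action on the reduction gives an injection
\begin{equation}\label{inj}
\Gal(M/K)\hookrightarrow A(X),
\end{equation}
whose image is the \textsl{monodromy group}. This group is \textsl{inertial}: it has a normal $p$-Sylow subgroup with cyclic quotient. The \textsl{wild monodromy is maximal} if the monodromy group contains a $p$-Sylow subgroup of $A(X)$.

When $F$ is a polynomial, $A(X)$ fixes the point $\infty$ of $X$, and its $p$-Sylow subgroup is the wild inertia group $G_{\infty,1}(X)$ of $\Aut_k(X)$ at that point \cite{LM}. Each subgroup of $A(X)$ then carries the lower ramification filtration at $\infty$, which we call the \textsl{geometric filtration}.

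Maximal wild monodromy was introduced by Lehr and Matignon \cite{LM2} for covers whose branch points are $K$-rational and \textsl{equidistant}, that is, have distinct specializations on some smooth model of $\Proj_K$. For $q=p^n$ and $K=\Qpur(\lambda^{1/(1+q)})$, Chr\'etien and Matignon \cite{CM} lifted $w^p-w=t^{1+q}$ with maximal wild monodromy, and proved that \eqref{inj} carries the lower ramification filtration to the geometric one. Over the same field, Chr\'etien \cite{Ch} obtained maximal wild monodromy for $F=tR(t)$, with $R$ any additive polynomial of degree $q$. He showed that the lower breaks of $M/K$ are $1$ and some $u\in 1+q\N$. He proved $u=1+q$ for $p=2$ and left the case of odd $p$ open.

One may ask whether the special shape of $F$ and the special choice of $K$ are needed. Neither is, and the tame part of the monodromy can be prescribed as well.

\begin{thm}\label{intro1}
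For every $X$ and every $K$ as above, the monodromy groups of the lifts of $X$ over $K$ are exactly the inertial subgroups of $A(X)$. In particular, $X$ has a lift over $K$ with maximal wild monodromy. If $F$ is a polynomial, $X$ has a lift over $K$ for which \eqref{inj} is bijective.
\end{thm}

The two other features of the lifts in \cite{CM} do impose conditions on $K$, and we determine them.

\begin{thm}\label{intro2}
Let $F$ be a polynomial of degree $m$, let $\Gamma$ be a subgroup of $A(X)$, and let $d$ be the prime-to-$p$ part of $|\Gamma|$.
\begin{enumerate}
\item There is a lift over $K$ with monodromy group $\Gamma$ and $K$-rational equidistant branch points if and only if $d=m/\gcd(m,v_K(\lambda))$.
\item Suppose $Z\subseteq\Gamma$. There is a lift over $K$ for which \eqref{inj} is an isomorphism of filtered groups onto $\Gamma$ if and only if $m<|\Gamma|\,v_K(\lambda)$.
\end{enumerate}
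\end{thm}

For the curves of \cite{Ch}, one equation works over all base fields.

\begin{thm}\label{intro3}
Let $q=p^n>2$, let $\pi$ be a uniformizer of $K$, and let $R=\sum_{i=0}^n u_ix^{p^i}$ be monic with coefficients in the ring of integers of $K$. Then
\[ Y^p=1+\lambda^p\big(xR(x)+x/\pi\big) \]
is a lift of $w^p-w=t\bar R(t)$ with maximal wild monodromy. Its monodromy group $G$ has the lower ramification filtration
\[ G=G_0=G_1\supsetneq Z=G_2=\dots=G_{1+q}\supsetneq\{1\}, \]
and its Jacobian has conductor exponent $(p-1)(2q+1)$. The same conclusions hold for the lifts $C_{1,\rho}$ of \cite{Ch}. Thus $u=1+q$ for every $p$.
\end{thm}

\noindent\textbf{Remarks :}
\begin{enumerate}
\item By Theorem \ref{intro2}, if $F$ is a polynomial and $X$ has any lift over $K$ with $K$-rational equidistant branch points, then it has such a lift with maximal wild monodromy. If $\lambda^{1/m}\in K$, a single lift is equidistant, has monodromy group $G_{\infty,1}(X)$ and has the geometric filtration (Theorem \ref{main}).
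\item The hypothesis $\zeta\in K$ cannot be removed. The residue field of a ramification point of a $p$-cyclic cover contains $\zeta$, so $[K(\zeta):K]$ divides the number $m+1$ of ramification points. When $m+1$ is prime to $p-1$, there is therefore no lift at all over a field that does not contain $\zeta$.
\item In equal characteristic, a prescribed monodromy is obtained by twisting a constant curve (compare \cite{SZ}). Here the action of $\Gamma$ need not lift to characteristic $0$, so we twist a space of lifts instead. This space is a formal polydisc on which $Z$ acts trivially. The main point is that its twist by a sufficiently general weakly ramified extension has a rational point (Step II). The linear prototype of this statement is the freeness of the maximal ideal in a weakly ramified $p$-extension, due to Ullom \cite{Ul} and K\"ock \cite{Ko}.
\end{enumerate}

\section{Background}

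\noindent\textbf{Notations.} For a complete discretely valued field $\Lambda$, we write $\Lambda^\circ$, $\m_\Lambda$, $v_\Lambda$ and $G_\Lambda$ for its ring of integers, maximal ideal, normalized valuation and absolute Galois group. The maximal ideal of $(K^{\rm alg})^\circ$ is $\m$, and a bar denotes reduction. The valuation of a polynomial is the least valuation of its coefficients. Let ${\rm W}(k)$ be the ring of Witt vectors and let $K_0\subseteq K$ be the fraction field of ${\rm W}(k)[\zeta]$. The Teichm\"uller lift of $a\in k$ is $[a]$. For a polynomial $P$ over $k$, we obtain $\tilde P$ by lifting each coefficient in this way. Automorphisms of curves act on the left on function fields.

If $C/K$ has good reduction over a Galois extension $\Lambda/K$, the action of $\Gal(\Lambda/K)$ on $\Lambda(C)$ preserves the smooth model. This gives an action of $G_K$ on the function field of the special fiber, whose kernel is $G_M$ (\cite{Liu} 10.4.44).

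\medskip
1. \textit{From Artin-Schreier to Kummer equations.} We use the deformation of Sekiguchi, Oort and Suwa \cite{SOS}, in a form close to the special decompositions of \cite{LM2}. Put
\[ \Psi(W,H)=\frac{(\lambda W+H)^p-H^p}{\lambda^p}\in K_0^\circ[W,H]. \]
One has $\Psi\equiv W^p-WH^{p-1}$ modulo $\lambda$. Let $\bar b_1,\dots,\bar b_s$ be the finite poles of $F$, of orders $m_1,\dots,m_s$. Let $m_0\geq0$ be the order of the pole at $\infty$, and put $r_j=\lfloor m_j/p\rfloor$.

Let $S$ be a complete noetherian local $K_0^\circ$-algebra with residue field $k$, and let $b=(b_j)\in S^s$ lift $(\bar b_j)$. For $\underline n=(n_0,\dots,n_s)$, let $\cL_b(\underline n)$ be the free $S$-module with basis $t^i$ ($0\leq i\leq n_0$) and $(t-b_j)^{-i}$ ($1\leq i\leq n_j$).

\begin{defi}
An \textsl{equation over $S$} is a triple $(b,H,\Phi)$ with $b$ as above, $H\in\cL_b(\underline r)$, $\Phi\in\cL_b(\underline m)$, $\bar H=1$ and $\bar\Phi=F$.
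\end{defi}

\begin{lem}\label{good}
Let $\Lambda/K$ be finite and let $(b,H,\Phi)$ be an equation over $\Lambda^\circ$. The curve $C: Y^p=H^p+\lambda^p\Phi$ has good reduction $X$. The function $W=(Y-H)/\lambda$ reduces to $w$, and $Y\mapsto\zeta Y$ reduces to $\sigma$.
\end{lem}

\begin{proof}
The function $H^p+\lambda^p\Phi$ lies in $\cL_b(\underline m)$, so it has at most $\sum m_j$ zeros. Hence $C$ has at most $\sum_{m_j>0}(m_j+1)$ branch points, and the Hurwitz formula gives $g(C)\leq g(X)$. The relation $\Psi(W,H)=\Phi$ reduces to $w^p-w=F$. So the normalization of $\Proj_{\Lambda^\circ}$ in $\Lambda(C)$ has an integral special fiber birational to $X$. This fiber has arithmetic genus $g(C)\leq g(X)$, so it is smooth. Finally, $Y\mapsto\zeta Y$ sends $W$ to $\zeta W+H$.
\end{proof}

\begin{lem}\label{kummer}
Let $x,y\in K^{\rm alg}[t]$ be such that $\lambda y^2$, $\lambda^px$ and $\lambda^pxy^p$ have positive valuation. Then
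\[ (1+\lambda^px)(1+\lambda y)^p\equiv 1+\lambda^p(x+y^p-y) \mod \lambda^p\m[t]. \]
\end{lem}

\begin{proof}
One has $(1+\lambda y)^p=1+\lambda^p\Psi(y,1)$. The difference $\Psi(y,1)-(y^p-y)$ is an integral combination of $\lambda y$ and the $\lambda^{i-1}y^i$ for $2\leq i<p$. These terms lie in $\m[t]$, and so does $\lambda^px\Psi(y,1)$.
\end{proof}

\medskip
2. \textit{Ramification.} The \textsl{break} of a character of $G_\Lambda$ is its highest upper ramification break, or $0$ for the trivial character. We use the following standard facts (\cite{FV} III \S2--3, \cite{Ser} IV).

\begin{enumerate}
\item[(R1)] Let $\Lambda/K$ be finite, and identify $\Hom(G_\Lambda,\F_p)$ with $\Lambda^\times/\Lambda^{\times p}$. One has $1+\lambda^p\m_\Lambda=(1+\lambda\m_\Lambda)^p$. Every break is at most $pv_\Lambda(\lambda)$, with equality exactly for elements of valuation prime to $p$. For $0\leq j<pv_\Lambda(\lambda)$, the characters of break at most $j$ are those given by $1+\lambda^px$ with $v_\Lambda(x)\geq-j$. The break is $j$ if $v_\Lambda(x)=-j$ and $p\nmid j$.
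\item[(R2)] Let $\Lambda/\Lambda_0$ be a totally ramified Galois $p$-extension of degree $Q$ with trivial second ramification group. A character of $G_{\Lambda_0}$ of break $j>1$ restricts to a character of $G_\Lambda$ of break $1+(j-1)Q$. If $j\leq1$, the restriction has break at most $1$.
\end{enumerate}

\begin{lem}\label{shape}
Let $\Gamma$ be the Galois group of a totally ramified extension. Let $Z$ be a normal subgroup of order $p$ with break $m\geq2$, such that $(\Gamma/Z)_2=\{1\}$. Then $\Gamma_2=\dots=\Gamma_m=Z$ and $\Gamma_{m+1}=\{1\}$.
\end{lem}

\begin{proof}
On a coset $\tau Z\neq Z$ in $\Gamma_1$, the function $i_\Gamma$ is at least $2$, and its mean value is $i_{\Gamma/Z}(\tau Z)=2$ (\cite{Ser} IV, Proposition 3). So $\Gamma_2\subseteq Z$. Moreover $\Gamma_i\cap Z=Z_i$ for all $i$.
\end{proof}

\begin{lem}\label{bock}
Let $\Lambda_0$ be a complete discretely valued field with residue field $k$ and $p-1\leq v_{\Lambda_0}(p)\leq\infty$. Every character $\chi:G_{\Lambda_0}\to\Z/p\Z$ of break $1$ lifts to a character $G_{\Lambda_0}\to\Z/p^2\Z$ of break $p$.
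\end{lem}

\begin{proof}
By \cite{Ser2}, $G_{\Lambda_0}^{\rm ab}$ is the fundamental group $\pi_1(U)$ of the proalgebraic group of units, and its $i$-th upper ramification group is $\pi_1(U^i)$. The functor $\pi_1$ is left exact, and it is exact on sequences of connected groups. The $p$-th power map sends $U^2$ into $U^{p+1}$ and induces an isogeny $U^1/U^2\to U^p/U^{p+1}$ of the form $x\mapsto x^p+cx$. So multiplication by $p$ on $\Pi=\pi_1(U^1/U^{p+1})$ factors as
\[ \Pi\twoheadrightarrow\pi_1(U^1/U^2)\hookrightarrow\pi_1(U^p/U^{p+1})\hookrightarrow\Pi. \]
Viewed as a map $\Pi\to\Q/\Z$, the character $\chi$ factors through the first arrow, so it kills $\Pi[p]$. Hence $\chi=p\chi'$ for a character $\chi'$ of $\Pi$, and $\chi'$ is nontrivial on $p\Pi\subseteq\pi_1(U^p/U^{p+1})$.
\end{proof}

\medskip
3. \textit{Central extensions.} Let $\Lambda/\Lambda_0$ be Galois with group $B$. Pushing out $G_{\Lambda_0}$ along a $B$-invariant character $\theta:G_\Lambda\to\F_p$ gives a central extension of $B$ by $\F_p$. We denote its class by $\partial\theta\in H^2(B,\F_p)$. The map $\partial$ is additive, and its kernel consists of the restrictions of characters $G_{\Lambda_0}\to\F_p$.

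Suppose that $\theta$ is the Artin-Schreier character of $f$, with $\tau f-f=P_\tau^p-P_\tau$, or the Kummer character of $f$, with $\tau f/f=\kappa_\tau^p$. Then $\partial\theta$ is the class of the cocycle $\omega$ given respectively by
\begin{equation}\label{cocycle}
\omega(\tau,\tau')=P_\tau+\tau P_{\tau'}-P_{\tau\tau'},\qquad
\zeta^{\omega(\tau,\tau')}=\kappa_\tau\,\tau(\kappa_{\tau'})/\kappa_{\tau\tau'}.
\end{equation}

Let $V$ be an elementary abelian $p$-group. If $p=2$, then $H^2(V,\F_p)$ is spanned by cup products of characters. If $p$ is odd, each class is a sum of such cup products and of the Bockstein of one character.

\section{Main theorem}

\noindent\textbf{Notations.} Fix an inertial subgroup $\Gamma$ of $A(X)$. Let $d$ be the prime-to-$p$ part of its order, and let $B$ be its image in $\Aut_k(k(t))$. The group $B$ fixes a point of $\Proj_k$, because either it is cyclic or its $p$-Sylow subgroup has a unique fixed point. After a change of coordinate, which we take affine if $F$ is a polynomial, $B=V\rtimes\mu_d$ is the group of maps
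\[ \tau: t\mapsto\alpha_\tau t+a_\tau,\qquad \alpha_\tau\in\mu_d(k),\ a_\tau\in V, \]
for a finite subgroup $V$ of $k$.

Put $Q=|V|$ and $E(T)=\prod_{a\in V}(T-a)$. This polynomial is additive and separable, and $E(\alpha T)=\alpha E(T)$ for $\alpha\in\mu_d$. For $\chi\in\Hom(V,\F_p)$, let $\ell_\chi$ be the additive polynomial of degree less than $Q$ that agrees with $\chi$ on $V$. Then $\ell_\chi^p-\ell_\chi=c_\chi E$, where $\chi\mapsto c_\chi\in k$ is additive and injective.

\begin{thm}\label{main}
\begin{enumerate}
\item There is a lift of $X$ over $K$ with monodromy group $\Gamma$.
\item Let $F$ be a polynomial of degree $m$. The lift in 1.\ can be chosen with $K$-rational equidistant branch points if and only if $d=m/\gcd(m,v_K(\lambda))$.
\item Let $F$ be a polynomial of degree $m$ and let $Z\subseteq\Gamma$. The lift $C$ in 1.\ can be chosen so that $\Gal(M/K)\simeq\Gamma$ respects the filtrations if and only if $m<|\Gamma|v_K(\lambda)$. Its Swan conductor and conductor exponent are then
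\begin{align*}
\sw(\Jac(C)/K)&=\frac{(p-1)(m-1)}{d}\Big(1+\frac{m-1}{Q}\Big),\\
f(\Jac(C)/K)&=(p-1)(m-1)+\sw(\Jac(C)/K).
\end{align*}
If $d=1$ and $m\mid v_K(\lambda)$, one lift satisfies both 2.\ and 3.
\item Let $q=p^n>2$, let $R=\sum_{i=0}^nu_ix^{p^i}\in K^\circ[x]$ with $u_n=1$, let $F=t\bar R(t)$, and let $\pi$ be a uniformizer of $K$. Suppose that either
\begin{enumerate}
\item[(a)] $J=xR(x)+x/\pi$, or
\item[(b)] $J=xR(x)+x^q/\pi^p$, with $p$ odd and $v_K(\lambda)\geq q+1$.
\end{enumerate}
Then $Y^p=1+\lambda^pJ(x)$ is a lift of $X$, and \eqref{inj} is an isomorphism of filtered groups onto $G_{\infty,1}(X)$.
\end{enumerate}
\end{thm}

This contains the theorems of the introduction. Indeed, for $\pi=\lambda^{1/(1+q)}$, the curve in (b) is the curve $C_{1,\rho}$ of \cite{Ch}, written there in the coordinate $\pi^px$. For $p=2$, that curve is treated in \cite{Ch}.

\begin{proof}
\textit{1.} Steps I and II concern only the group $B$. The curve enters in Step III.

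Let $K'=K(\pi)$, where $\pi^d$ is a uniformizer of $K$. Let $B$ act on $K'$ over $K$ by $\tau\pi=[\alpha_\tau]^{-1}\pi$, and put $e=v_{K'}(p)$. For $\epsilon\in k^\times$ define
\[ L_\epsilon=K'(\eta),\qquad \tilde E(\eta)=[\epsilon]/\pi,\qquad u=1/\eta. \]

\step{I}{The extension $L_\epsilon/K$ is Galois with uniformizer $u$. Its group is $B$, acting on $K'$ as above and with $\tau\eta\equiv[\alpha_\tau]\eta+[a_\tau]$ modulo $\m$. In particular $B_2=\{1\}$. For $\tau\in V$ one has
\begin{equation}\label{eta}
v_{K'}(\tau\eta-\eta-[a_\tau])\geq e-1+1/p.
\end{equation}
There are series $U_\tau(z,u)\in uK'^\circ[z][[u]]$, independent of $\epsilon$, such that $\tau u=U_\tau([\epsilon],u)$ and $\bar U_\tau(0,u)=u/(\alpha_\tau+a_\tau u)$.}
The Newton polygon gives $v_{K'}(\eta)=-1/Q$. So $[L_\epsilon:K']=Q$ and $u$ is a uniformizer. Write
\[ \tilde E(\eta+T)-\tilde E(\eta)=\tilde E(T)+D(T). \]
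Here $D$ is a ${\rm W}(k)$-combination of the terms $\binom{p^i}{j}\eta^jT^{p^i-j}$ with $0<j<p^i\leq Q$. The binomial coefficient is divisible by $p$, and by $p^2$ if $j>p^i-p^{i-1}$. Hence $v_{K'}(D)\geq e-1+1/p>0$. By Hensel's lemma, for each $a\in V$ the polynomial $\tilde E+D$ has a root $T_a\in L_\epsilon$ with $v_{K'}(T_a-[a])\geq e-1+1/p$.

Since $\tilde E([\alpha]T)=[\alpha]\tilde E(T)$ for $\alpha\in\mu_d$, the formulas
\[ \pi\mapsto[\alpha]^{-1}\pi,\qquad \eta\mapsto[\alpha](\eta+T_{a/\alpha}) \]
define $dQ$ automorphisms of $L_\epsilon/K$. Their effect on $\eta$ modulo $\m$ shows that they compose as in $B$.

Finally, $\pi=[\epsilon]u^Q/E^*(u)$, where $E^*(u)=u^Q\tilde E(1/u)$ has constant term $1$. So $p\eta^j=(p/\pi)[\epsilon]u^{Q-j}/E^*(u)$, and $D=[\epsilon]u\Theta(u,T)$ with $\Theta\in K'^\circ[[u]][T]$ independent of $\epsilon$. Apply Hensel's lemma to $\tilde E(T)+zu\Theta(u,T)$ over the ring $K'^\circ[z][[u]]$. It expresses $T_a$ as the value at $z=[\epsilon]$ of a series whose value at $z=0$ is the root of $\tilde E$ lifting $a$. This gives the $U_\tau$.

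\step{II}{Let $B$ act on $\mathcal R=K'^\circ[[x_1,\dots,x_N]]$ by ring automorphisms extending its action on $K'^\circ$. For all but finitely many $\epsilon\in k^\times$, there is a $B$-equivariant local $K'^\circ$-homomorphism $\mathcal R\to L_\epsilon^\circ$.}
Write $L=L_\epsilon$. The local $K'^\circ$-homomorphisms $\phi:\mathcal R\to L^\circ$ form the set $\m_L^N$. We need a fixed point of the action $\phi\mapsto\tau\phi\tau^{-1}$. This action has the form
\[ \tau*x=f_\tau(\tau x), \]
where $f_\tau\in\mathcal R^N$ is independent of $\epsilon$ and $f_\tau(0)=\pi y_\tau$ with $y_\tau\in(K'^\circ)^N$.

We first work modulo $\pi\m_L$. For every $\epsilon$, the non-unital $k$-algebra $\m_L/\pi\m_L$ is $\mathfrak n=uk[u]/(u^{Q+1})$, and the class of $\pi$ is $\epsilon u^Q$. So the action on $\mathfrak n^N=k^{NQ}$ is
\begin{equation}\label{family}
\tau*x=\epsilon u^Q\bar y_\tau+\bar f_\tau\big(x(\bar U_\tau(\epsilon,u))\big).
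\end{equation}
The right side is polynomial in $\epsilon$ and in the coordinates of $x$. The group law holds for all $\epsilon\neq0$, so it holds identically. Thus \eqref{family} is an action of $B$ on $\mathbb A^1_k\times\mathbb A^{NQ}_k$ over $\mathbb A^1_k$, including the fiber $\epsilon=0$.

At a fixed point $(\epsilon,x)$, let $T_{\epsilon,x}$ be the representation of $B$ on the tangent space of the fiber. It is $\mathfrak n^N$ with the action $\xi\mapsto{\rm d}\bar f_\tau(\tau x)\cdot\tau\xi$, where ${\rm d}$ denotes the Jacobian matrix. Let $\Omega$ be the open subscheme of the fixed scheme on which $\sum_{\tau\in V}\tau$ has rank at least $N$ in this representation. The element $\sum_{\tau\in V}\tau$ spans the socle of $k[V]$, and $\dim T_{\epsilon,x}=NQ$. So a fixed point lies in $\Omega$ exactly when $T_{\epsilon,x}$ is a free $k[V]$-module. Recall also that $H^1(B,T)=0$ for every $k[B]$-module $T$ that is free over $k[V]$, since $V$ is the $p$-Sylow subgroup of $B$.

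The point $(0,0)$ is fixed. One has $T_{0,0}=k^N\otimes\mathfrak n$, where $a\in V$ acts on $\mathfrak n$ by $u\mapsto u/(1+au)$. In $\mathfrak n$,
\[ \sum_{a\in V}\frac{u}{1+au}=\frac{E'(0)}{E(1/u)}=E'(0)u^Q\neq0. \]
So $\mathfrak n$ is free over $k[V]$, and therefore so is $T_{0,0}$. Hence $(0,0)\in\Omega$.

Now take $\epsilon=z$ over $k[z]/(z^i)$, and consider a fixed point that extends $(0,0)$. Its lifts to $k[z]/(z^{i+1})$ form a $B$-equivariant torsor under $T_{0,0}$, so one of them is fixed. In the limit we get a point of $\Omega(k[[z]])$ above $\epsilon=z$. The constructible image of $\Omega\to\mathbb A^1_k$ therefore contains the generic point. So for all but finitely many $\epsilon\in k^\times$ there is a point $(\epsilon,x)\in\Omega(k)$.

Fix such a point. Suppose that $x$ has been lifted to a fixed point modulo $\pi^i\m_L$, with $i\geq1$. The further lifts modulo $\pi^{i+1}\m_L$ form a torsor under $(\pi^i\m_L/\pi^{i+1}\m_L)^N$. Since $(\pi^i\m_L)^2\subseteq\pi^{i+1}\m_L$, the group $B$ acts affinely on this torsor, with linear part $\xi\mapsto{\rm d}f_\tau(\tau x)\cdot\tau\xi$. As $V$ fixes $\pi$, division by $\pi^i$ identifies this $k[V]$-module with $T_{\epsilon,x}$, which is free. So there is a fixed lift. Passing to the limit proves Step II.

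\medskip
An element of $\Gamma Z$ has the form $(t,w)\mapsto(\alpha t+a,w+P)$ with $F(\alpha t+a)-F(t)=P^p-P$. The pole orders of $F$ are prime to $p$. So $t\mapsto\alpha t+a$ permutes the poles and preserves their orders, and $P\in\cL_{\bar b}(\underline r)$.

A \textsl{change of variables} for an equation $(b,H,\Phi)$ over $S$ is a substitution
\[ t'=\alpha t+a,\qquad W'=c(W+P), \]
with $\alpha\in S^\times$, $a\in S$, $c\in1+\m_S$ and $P\in\cL_b(\underline r)$, whose reduction belongs to $\Gamma Z$. Put $H'=c(H-\lambda P)$ and $\Phi'=c^p(\Phi+\Psi(P,H-\lambda P))$. Then
\begin{equation}\label{change}
\Psi(W',H')-\Phi'=c^p\big(\Psi(W,H)-\Phi\big).
\end{equation}
This is a polynomial identity over $K_0^\circ$, and it is clear after inverting $\lambda$. When $H'$ and $\Phi'$ are written in terms of $t'$, they form a new equation together with the points $\alpha b_j+a$, suitably renumbered. Changes of variables can be composed and inverted.

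The \textsl{coordinates} of an equation are the $b_j$ and the coefficients of $H$ and $\Phi$, each diminished by the Teichm\"uller lift of its reduction. They range freely over $\m_S$.

\step{III}{There is a set $I$ of coordinates, containing no non-constant coefficient of $H$, with the following property. Call an equation \emph{normalized} if its coordinates in $I$ vanish. For every equation over $S$ and every $\gamma\in\Gamma Z$, exactly one change of variables reducing to $\gamma$ produces a normalized equation.}
By composing with any one change that reduces to $\gamma$, we may assume $\gamma=1$. Over $k[\delta]/(\delta^2)$, apply the change
\[ (\alpha,a,c,P)=(1+\delta\alpha_1,\ \delta a_1,\ 1+\delta c_1,\ \delta P_1) \]
to the equation $(\bar b,1,F)$. The coordinates of the result depend linearly on $(\alpha_1,a_1,c_1,P_1)$. We claim that this linear map is injective.

One has $H'=1+\delta c_1$ and $\Phi'=F(t)-\delta P_1$. So an element of the kernel satisfies $c_1=0$ and
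\[ (\alpha_1t+a_1)\,\frac{{\rm d}F}{{\rm d}t}=-P_1. \]
Suppose $\alpha_1t+a_1\neq0$. If $F$ has a finite pole $\bar b_j$, the left side has a pole there of order at least $m_j>r_j$. Otherwise $m_0\geq2$, and the left side has degree at least $m_0-1>r_0$. Both cases contradict $P_1\in\cL_{\bar b}(\underline r)$, which proves the claim.

Choose $I$ such that the linear map followed by the projection to $k^I$ is bijective. The non-constant coefficients of $H$ vanish on its image, so they are not in $I$. For any equation over $S$, the $I$-coordinates of its transform are power series in $(\alpha-1,a,c-1,P)$, with constant terms in $\m_S$ and invertible Jacobian matrix. By Hensel's lemma they have a unique common zero with entries in $\m_S$.

\medskip
Let $\cA$ be the power series ring over $K_0^\circ$ in the coordinates outside $I$. Let $\mathbf e=(b,H,\Phi)$ be the universal normalized equation over $\cA$, and put
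\[ \mathcal O=\cA\big[t,\textstyle\prod_j(t-b_j)^{-1},W\big]\big/\big(\Psi(W,H)-\Phi\big). \]

\step{IV}{The group $\Gamma Z$ acts on $\mathcal O$, preserving $\cA$ and lifting its action on $X$. The element $\sigma$ fixes $\cA$ and $t$, and sends $W$ to $\zeta W+H$. In particular $B$ acts on $\cA$.}
For $\gamma\in\Gamma Z$, let $(t',W')$ be the change of variables that Step III attaches to $\mathbf e$ and $\gamma$. The resulting normalized equation is $\gamma_\cA(\mathbf e)$ for a unique local $K_0^\circ$-endomorphism $\gamma_\cA$ of $\cA$. By \eqref{change}, the map $\gamma_\cA$ extends to an endomorphism $\gamma_{\mathcal O}$ of $\mathcal O$ with $(t,W)\mapsto(t',W')$.

The composite $\gamma_{\mathcal O}\gamma'_{\mathcal O}$ acts on $(t,W)$ by a change of variables that reduces to $\gamma\gamma'$ and produces the normalized equation $\gamma_\cA\gamma'_\cA(\mathbf e)$. By uniqueness, it equals $(\gamma\gamma')_{\mathcal O}$. Since $1_{\mathcal O}$ is the identity, we have an action.

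The change with $t'=t$, $c=\zeta$ and $P=\zeta^{-1}H$ reduces to $\sigma$. It leaves $\mathbf e$ unchanged, because $\Psi(1,1)=0$. This identifies the action of $\sigma$.

\step{V}{Let $L/K$ be a Galois extension with group identified with $B$, and let $\phi:\cA\to L^\circ$ be an equivariant local $K_0^\circ$-homomorphism. Then $G_K\to B$ lifts to a surjection $\rho:G_K\to\Gamma$. For every such $\rho$ there is a lift $C/K$ of $X$ such that $G_K$ acts on the reduction through $\rho$, and $C_M$ is given by the equation $\phi(\mathbf e)$.}
If $Z\not\subseteq\Gamma$, then $\Gamma\simeq B$ and $\rho$ exists. Suppose $Z\subseteq\Gamma$. A lift $G_K\to\Gamma$ exists because $H^2(G_K,\F_p)=0$. If it is not surjective, multiply it by a character $G_K\to Z$ that is nontrivial on $G_L$. There is such a character, since $K^\times/K^{\times p}$ is infinite.

Let $M$ be the fixed field of $\ker\rho$, so that $\Gal(M/K)=\Gamma$. Since $\phi$ is equivariant, $\Gamma$ acts diagonally on $\mathcal O\otimes_{\cA}M^\circ$. This action commutes with $\sigma_{\mathcal O}\otimes1$. The fraction field of this ring is the function field of the curve attached to $\phi(\mathbf e)$ in Lemma \ref{good}. By Galois descent, that curve and its automorphism $Y\mapsto\zeta Y$ come from a curve $C/K$ with an automorphism of order $p$. The quotient of $C$ has genus $0$ and has the rational point $t=\infty$, so it is $\Proj_K$. By Lemma \ref{good}, $C_M$ has good reduction $X$. By Step IV, $G_K$ acts on $X$ through $\rho$.

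\medskip
Step II, applied to $\cA\otimes_{K_0^\circ}K'^\circ$ with the diagonal action, provides $\phi$ with $L=L_\epsilon$ for almost all $\epsilon$. This proves \textit{1}.

\bigskip
\noindent\textit{2.} Now $F$ is a polynomial of degree $m\geq2$, and $r=\lfloor m/p\rfloor$.

\step{VI}{The condition $d=m/\gcd(m,v_K(\lambda))$ is necessary.}
We compute the distances between the ramification points as in \cite{GM}. Let $C$ be a lift with monodromy group $\Gamma$ and $K$-rational equidistant branch points, and let $\mathcal C/M^\circ$ be its smooth model. The $m+1$ ramification points $P_0,\dots,P_m$ are $K$-rational and specialize to $\infty$. The quotient $\mathcal C/Z$ is $\Proj_{M^\circ}$. Choose on it a coordinate $t$ that lifts the given one and has its pole at the image of $P_0$.

Let $M^\circ[[z]]$ be the completed local ring of $\mathcal C$ at $\infty$. Put $z_i=z(P_i)$, $x=1/t$ and $x_i=x(P_i)$. By Weierstrass preparation, $\sigma z-z$ is a unit times $\prod_j(z-z_j)$, and $x-x_j$ is a unit times $(z-z_j)^p$. The derivative of $\sigma z$ at $z_i$ is a primitive $p$-th root of unity. Hence, for each $i$,
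\[ \sum_{j\neq i}v_K(x_i-x_j)=p\sum_{j\neq i}v_K(z_i-z_j)=p\,v_K(\lambda). \]

By equidistance, the $x_i$ are the images under a homography of integral points with distinct reductions. So $v_K(x_i-x_j)=\nu_i+\nu_j$ for some rational numbers $\nu_i$. The displayed relation becomes $(m-1)\nu_i+\sum_j\nu_j=p\,v_K(\lambda)$, so the $\nu_i$ are all equal. Since $x_0=0$, the element $t_1=t(P_1)$ has valuation $-p\,v_K(\lambda)/m$.

As $P_0$ is rational, $\tau\in\Gal(M/K)$ acts by $\tau t=\alpha t+a$ with $\alpha,a\in M^\circ$ and $\bar\alpha=\alpha_\tau$. As $P_1$ is rational, $\tau t_1=\alpha t_1+a$. So $\alpha_\tau$ is the reduction of $\tau t_1/t_1$. The order of this character is the prime-to-$p$ part of the denominator of $v_K(t_1)$, which is $m/\gcd(m,v_K(\lambda))$. Its order is also $d$.

\step{VII}{The condition $d=m/\gcd(m,v_K(\lambda))$ is sufficient.}
We apply Steps I and II over a subfield $K_1$ of $K$. We choose it so that the corresponding field $K_1'$ contains an element $\varpi$ with
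\begin{equation}\label{varpi}
v_K(\varpi)=p\,v_K(\lambda)/m,\qquad \tau\varpi=[\alpha_\tau]^{-1}\varpi\quad(\tau\in B).
\end{equation}
If $d=1$, take $K_1=K$. If $d>1$, take $K_1=K_0(\lambda^{d/m})$, which lies in $K$ because $m/d$ divides $v_K(\lambda)$ and is prime to $p$. In that case put $\pi=\lambda^{1/m}$ and $\varpi=\pi^p$, and construct the fields $L_\epsilon$ from the group of maps $t\mapsto\alpha_\tau^{1/p}t+a_\tau^{1/p}$, which we identify with $B$. Then \eqref{varpi} holds.

By Step III, the coefficients $h_1,\dots,h_r$ of $t,\dots,t^r$ in $H$ are among the variables of $\cA$. Let $\cA'\supseteq\cA$ be the power series ring over $K_1'^\circ$ in the $h_i/\varpi^i$ and the other variables. The formula $H'=c(H-\lambda P)$ shows that $\tau h_i\in(\lambda,h_i,\dots,h_r)\cA$. Since $rp<m$, the elements $\lambda/\varpi^i$ for $i\leq r$ have positive valuation. So $\tau h_i/\tau\varpi^i$ lies in the maximal ideal of $\cA'$, and the action of $B$ extends to $\cA'$. Step II gives an equivariant $\phi:\cA'\to L_\epsilon^\circ$ for almost all $\epsilon$.

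For $d>1$ we must check that $L=KL_\epsilon$ has group $B$ over $K$ for almost all $\epsilon$. One has $[KK_1':K]=d$, because $v_K(\pi)$ has denominator $d$. By (R1), the map $c\mapsto1+\lambda^p[c]/\pi$ embeds the additive group $k$ in $K_1'^\times/K_1'^{\times p}$. The element $y=\tilde\ell_\chi(\eta)$, formed with the group used to construct $L_\epsilon$, satisfies $v_{K_1'}(y)\geq-1/p$ and $y^p-y\equiv[c_\chi\epsilon]/\pi$ modulo $\m$. By Lemma \ref{kummer}, $L_\epsilon/K_1'$ is therefore the Kummer extension attached to the subgroup $\{c_\chi\epsilon\}$ of $k$, which has order $Q$. Only finitely many classes become trivial in the finite extension $KK_1'$. So $L_\epsilon\cap KK_1'=K_1'$ for almost all $\epsilon$, as required.

Apply Step V to $L$ and the restriction of $\phi$ to $\cA$. In the coordinate $T=\varpi t$, the polynomial $\phi(H^p+\lambda^p\Phi)$ is integral and reduces to $1+cT^m$ with $c\neq0$. So its $m$ roots and $\infty$ are equidistant. By \eqref{varpi}, the Galois group acts trivially on the reduction of $T$. It therefore fixes every branch point. This proves \textit{2}.

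\bigskip
\noindent\textit{3.} By Lemma \ref{shape}, the geometric filtration has $\Gamma_2=\dots=\Gamma_m=Z$ and $\Gamma_{m+1}=\{1\}$. If it is the filtration of $M/K$, then (R1) gives $m\leq p\,v_{M^Z}(\lambda)=|\Gamma|v_K(\lambda)$. The inequality is strict because $p\nmid m$.

Conversely, assume $m<|\Gamma|v_K(\lambda)$. Let $L=L_\epsilon$ and $\phi$ be as in \textit{1}. If $d=1$ and $m\mid v_K(\lambda)$, take $\phi$ from Step VII, so that the lift will also satisfy \textit{2}. Let $\xi\in H^2(B,\F_p)$ be the class of $\Gamma$. A $B$-invariant character $\theta$ of $G_L$ with $\partial\theta=\xi$ extends to a lift $\rho:G_K\to\Gamma$. By Step V and Lemma \ref{shape}, it suffices to find such a $\theta$ of break $m$.

We do this by comparing $L$ with $\cF=k((1/t))$. Over $\cF$, the Artin-Schreier character $\theta_F$ of $F$ has break $m$ and satisfies $\partial\theta_F=\xi$.

\step{A}{Reduction to $B=V$ and $K=K'$.}
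Suppose that $\theta$ is $V$-invariant of break $m$, and that $\partial\theta$ is the restriction of $\xi$ to $V$. The leading coefficients in $F(\alpha t)-F(t)=P^p-P$ give $\alpha^m=1$ for $\alpha\in\mu_d$. So $\mu_d$ acts trivially on $\m_L^{-m}/\m_L^{1-m}$. By (R1), the average of $\theta$ over $\mu_d$ still has break $m$. This average is $B$-invariant. Its class is $\xi$, because the restriction $H^2(B,\F_p)\to H^2(V,\F_p)$ is injective.

In Steps B to E we write $v=v_{K'}$. The hypothesis reads $m<pQ\,v(\lambda)$.

\step{B}{Every sum of cup products in $H^2(V,\F_p)$ is the class of the character of $\cF$ given by some $F_0=tR(t)$, where $R$ is zero or is additive of degree $q\leq Q$ with $p\nmid1+q$. If $p$ is odd, one can take $q<Q$.}
We may assume $Q>1$. The polynomial $\ell_\chi\cdot(\ell_{\chi'}^p-\ell_{\chi'})$ defines an invariant character, with $P_a=\chi(a)\ell_{\chi'}$. By \eqref{cocycle} its class is $\chi'\cup\chi$. This polynomial is a combination of monomials $t^{p^i+p^j}$ with $p^i\leq p^j\leq Q$. Moreover, $ct^{p^i+p^j}$ defines the same character as $c^{1/p^i}t^{1+p^{j-i}}$. This gives $F_0$ with $\deg R\leq Q$.

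If $p$ is odd, we remove the term in $t^{1+Q}$ by means of a multiple of $E^2$, whose class is zero. If $p=2$, we discard the term in $t^2$. Its character is that of a multiple of $t$, hence that of a multiple of $E$, so its class is zero too.

\step{C}{Let $F_0\neq0$ be as in Step B. Assume that $q<Q$, or that $p=2$ and $e\geq2$. Then $f_0=1+\lambda^p\tilde F_0(\eta)$ defines an invariant character of $G_L$ with the same class and the same break $1+q$ as $F_0$.}
Put $\mu=q/Q$. Either $\mu\leq1/p$, or $\mu=1$, $p=2$ and $v(\lambda)=e\geq2$. In both cases
\begin{equation}\label{ineq}
e-1+1/p\geq\mu,\qquad v(\lambda)>2\mu/p,\qquad p\,v(\lambda)>2\mu+1/Q.
\end{equation}
The element $x=\tilde F_0(\eta)$ has $v_L(x)=-1-q$, so the break is $1+q$ by (R1).

For $\tau\in V$ and $a=a_\tau$, write $F_0(t+a)-F_0(t)=P_\tau^p-P_\tau$. The left side has degree at most $q$, so $P_\tau$ is a polynomial of degree at most $q/p$. By \eqref{eta} and the first inequality of \eqref{ineq},
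\[ \tau x\equiv\tilde F_0(\eta+[a])\equiv x+\tilde P_\tau(\eta)^p-\tilde P_\tau(\eta)\mod L^\circ. \]
As $k$ is algebraically closed, there is $n_\tau\in k$ such that $y_\tau=\tilde P_\tau(\eta)+[n_\tau]$ satisfies $\tau x\equiv x+y_\tau^p-y_\tau$ modulo $\m$. One has $v(y_\tau)\geq-\mu/p$. By \eqref{ineq}, Lemma \ref{kummer} applies. With (R1), it gives
\[ \tau f_0/f_0=\kappa_\tau^p,\qquad\kappa_\tau\equiv1+\lambda y_\tau\mod\lambda\m_L. \]
So the character is invariant. Since $v(\lambda y_\tau y_{\tau'})>0$, its cocycle \eqref{cocycle} is the reduction of $y_\tau+\tau y_{\tau'}-y_{\tau\tau'}$. By \eqref{eta}, this reduction is
\[ (P_\tau+\tau P_{\tau'}-P_{\tau\tau'})+(n_\tau+n_{\tau'}-n_{\tau\tau'}). \]
So the two classes agree in $H^2(V,k)=H^2(V,\F_p)\otimes k$, and hence in $H^2(V,\F_p)$.

\step{D}{For every $\xi\in H^2(V,\F_p)$ there are invariant characters $\theta_0$ of $G_\cF$ and $\theta_1$ of $G_L$, both of class $\xi$ and with the same break $m^*$. Moreover, $m^*$ is $0$, or $1+q$ with $1\leq q<Q$, or $1+(p-1)Q$.}
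Suppose that $p$ is odd. For a sum of cup products, use Steps B and C. Otherwise $\xi$ is such a sum plus the Bockstein of a character $\chi\neq0$ of $V$. Apply Lemma \ref{bock} to $\chi$ over $K'$ and over $\cF^V$. The resulting characters restrict to invariant characters of $G_L$ and $G_\cF$ with values in $p\Z/p^2\Z\simeq\F_p$. Their class is the Bockstein of $\chi$, and their break is $1+(p-1)Q$ by (R2). Adding the characters of Steps B and C, whose break is smaller, gives the result.

Suppose that $p=2$. Steps B and C leave only the case $e=1$, $q=Q>1$, in which $\theta_0$ has break $1+Q$. By (R1) and (R2), the Kummer character of $\pi$ over $L$ has break $1+Q$, and its class is zero. We may add it if necessary. So it suffices to realize each product $\chi'\cup\chi$ of nonzero characters by a character of $G_L$ of break at most $1+Q$.

Let $L_\chi$ and $L_{\chi'}=K'(\sqrt c)$ be the corresponding quadratic subextensions of $L$. We can take $c$ to be a unit, since $\chi'$ has break $1$. As $k$ is algebraically closed, $c$ is the norm of a unit $\beta\in L_\chi$ (\cite{Ser} V \S5). Then $\tau\beta/\beta=\kappa_\tau^2$, with $\kappa_\tau=1$ if $\chi(\tau)=0$ and $\kappa_\tau=\sqrt c/\beta$ otherwise. The cocycle \eqref{cocycle} is $\chi'(\tau)\chi(\tau')$. By (R1), the character of $\beta$ over $L_\chi$ has break at most $3$. By (R2), its break over $L$ is at most $1+2(Q/2)=1+Q$.

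\step{E}{End of the proof of 3., and conductors.}
The difference $\theta_F-\theta_0$ is the restriction of a character $G_{\cF^V}\to\F_p$. Its break $j$ is zero or prime to $p$. If $j\leq1$, then $m=m^*$, since $m\geq2$. If $j\geq2$, the restriction has break $1+(j-1)Q$. This number differs from $m^*$ because $j\neq p$, so $m$ is the larger of the two.

If $m=m^*$, take $\theta=\theta_1$. Otherwise $m=1+(j-1)Q>m^*$. Then $m<pQ\,v(\lambda)$ gives $j\leq p\,v(\lambda)$, and so $j<p\,v(\lambda)$ because $p\nmid j$. Let $\theta$ be the sum of $\theta_1$ and the Kummer character of $1+\lambda^p\pi^{-j}$. It has class $\xi$, and it has break $m$ by (R1) and (R2).

It remains to compute the conductors. For a prime $\ell\neq p$, the $\ell$-adic Tate module of $\Jac(C)$ is that of $\Jac(X)$ with its action of $\Gamma$ \cite{ST}. It has rank $2g(X)=(p-1)(m-1)$, and it has no nonzero $Z$-invariants since $X/Z=\Proj_k$. So the tame part of the conductor is $2g(X)$, and the Swan conductor is $2g(X)\sum_{i=1}^m|\Gamma_i|/|\Gamma|$. This is the stated value.

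\bigskip
\noindent\textit{4.} Write $v=v_K$ and $\omega_i=[\bar u_i]$. Roots of $\omega_i$ of $p$-power order are taken among Teichm\"uller lifts. The polynomial
\[ E_R(y)=\bar R(y)^q+\sum_{i=0}^n(\bar u_iy)^{q/p^i} \]
is monic, additive and separable of degree $q^2$. Put $q'=q$ in case (a) and $q'=p$ in case (b), and define $E$ by $E(T)^{q'}=E_R(T^{q'})$. Apply Step I to the group of roots of $E$, with $d=1$, $\epsilon=1$ and the uniformizer $-\pi$. We obtain $L=K(\eta)$ with $\tilde E(\eta)=-1/\pi$ and $v(\eta)=-1/q^2$. Put
\[ y=\eta^{q'},\qquad x=y+t,\qquad x_0=-\sum_{i=0}^n\omega_i^{1/q'}\eta^{1+p^i}. \]

\step{F}{There is $P\in L[t]$ of degree at most $q/p$ such that the pair $(x_0,P)$ satisfies the hypotheses of Lemma \ref{kummer} and
\[ J(y+t)\equiv x_0+P^p-P+tR(t)\mod\m[t]. \]}
In case (a), $v(y)=-1/q$. We claim that
\[ R(y+t)+1/\pi=R(t)-\sum_i\omega_i^{1/p^i}\eta^{q/p^i}+\Delta,\qquad v(\Delta)\geq1/2>1/q. \]
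There are three contributions to $\Delta$. The mixed binomial terms of $R(y+t)$ have valuation at least $v(p)-1+1/p$, as in Step I. The terms $(u_i-\omega_i)y^{p^i}$ with $i<n$ have valuation at least $1-1/p$. The term $(2\omega_0-[2\bar u_0])y$ has valuation at least $v(p)-1/q$. All three bounds are at least $1/2$.

Multiply by $y+t$, and put $A_i=\omega_i^{1/p^i}\eta^{q/p^i}t$ and $B_i=\omega_i^{1/q}\eta^{1+p^i}$. We get
\[ J(y+t)\equiv tR(t)+\sum_i\big(A_i^{p^i}-A_i\big)-\sum_iB_i^{p^{n-i}}\mod\m[t]. \]
Take
\[ P=\sum_{i=0}^n\Big(\sum_{0\leq j<i}A_i^{p^j}-\sum_{0\leq j<n-i}B_i^{p^j}\Big). \]
Each term of $P$ has valuation at least $-2/(pq)$. Since $q>2$, the power $P^p$ may be computed termwise modulo $\m[t]$, and the congruence follows. The hypotheses of Lemma \ref{kummer} hold because $v(x_0)\geq-2/q$, $1>4/(pq)$ and $p>4/q$.

In case (b), first regard $\eta$ as an indeterminate over $k$. One has
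\[ F(t)=F(x-y)=F(x)+F(y)-x\bar R(y)-y\bar R(x). \]
Modulo elements $h^p-h$ with $h\in k[\eta,t]$, the sum $x\bar R(y)+y\bar R(x)$ is equivalent to $E_R(y)x^q=E(\eta)^px^q$, and $F(y)$ is equivalent to $\sum_i\bar u_i^{1/p}\eta^{1+p^i}$. So there is $h\in k[\eta,t]$ with
\[ F(x)-E(\eta)^px^q=F(t)-\sum_i\bar u_i^{1/p}\eta^{1+p^i}+h^p-h. \]
Comparing degrees gives $\deg_th\leq q/p$ and $\deg_\eta h\leq q^2+q$.

Take $P=\tilde h(\eta,t)$, so that $v(P)\geq-1-1/q$. Lifting the last identity to ${\rm W}(k)$ introduces an error of valuation at least $v(p)-p-p/q\geq p^2-p-2>0$. Replacing the $\omega_i$ by the $u_i$ in $xR(x)$ introduces an error of valuation at least $1-(p+q)/q^2>0$. Since $-\tilde E(\eta)^p=\pi^{-p}$, the congruence follows. The hypotheses of Lemma \ref{kummer} hold because $v(\lambda)\geq q+1\geq4$.

\step{G}{End of the proof of 4.}
By Step F and Lemma \ref{kummer},
\[ 1+\lambda^pJ(y+t)=(1+\lambda^px_0)(H^p+\lambda^p\Phi), \]
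where $H=1+\lambda P$ and $\Phi$ form an equation over $L^\circ$. By Lemma \ref{good}, the curve has good reduction $X$ over
\[ M=L\big((1+\lambda^px_0)^{1/p}\big). \]
Since $v_L(x_0)=-1-q$, the extension $M/L$ has degree $p$ and break $1+q$.

An element $\tau\in G_K$ acts on the reduction of $t=x-\eta^{q'}$ by the translation by $-a_\tau^{q'}$. This gives $q^2$ distinct translations. The group $\Gal(M/L)$ fixes $t$ and multiplies $Y/(1+\lambda^px_0)^{1/p}$ by the $p$-th roots of unity, so it acts as $Z$. Hence the monodromy group has order at least $pq^2=[M:K]$, and $M$ is the monodromy extension. The monodromy group is therefore $G_{\infty,1}(X)$, which has order $pq^2$ \cite{LM}. The two filtrations agree by Step I and Lemma \ref{shape}.
\end{proof}

\noindent\textbf{Example :} For $q=2^n\geq4$, the hyperelliptic curve $Y^2=4x^{q+1}+2x+1$ over $\Q$ has potential good reduction $w^2-w=t^{q+1}$ at $2$. Its monodromy group over $\Q_2^{\rm ur}$ is extra-special of order $2q^2$, and its conductor exponent at $2$ is $2q+1$. Over $\Q_3^{\rm ur}(\zeta)$, the curves
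\[ Y^3=1+\lambda^2x+\lambda^3(x^{10}+u_1x^4+u_0x^2), \]
with $u_0,u_1$ integral, have a monodromy group of order $243$, lower breaks $1$ and $10$, and conductor exponent $38$.

\medskip
\noindent\textbf{Remarks :}
\begin{enumerate}
\item Weak ramification is essential in Step II. Let a $p$-group $G$ permute the variables of $K^\circ[[x_g:g\in G]]/(\sum_gx_g-\pi)$, where $\pi$ is a uniformizer. An equivariant point over a $G$-extension $L/K$ is an element of $\m_L$ of trace $\pi$, and such an element exists only if $G_2=\{1\}$. This is why we need a space of lifts on which $Z$ acts trivially.
\item Theorem \ref{main} determines the monodromy groups of the lifts of $X$. It does not classify the extensions $M/K$ that occur. Outside part \textit{4.}, the lifts are obtained by successive approximation and are not given in closed form.
\end{enumerate}

\end{document}
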